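# Zero-noise limit of Fokker-Planck eigenfunctions and the finite-time Lyapunov exponents in uniformly hyperbolic area-preserving maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-noise limit of the subleading eigenfunctions of the Fokker-Planck operator is determined for every smooth area-preserving Anosov map of the 2-torus. We first derive a uniform pointwise asymptotic formula for the eigenfunctions at the scale $h$ of the noise. On this basis we prove that, for every $q>0$, the normalized intensity $|\psi_h|^q\,dx$ converges to a singular measure. Up to an explicit continuous factor, this measure is the long-time limit of $e^{-\beta t\Lambda(x,t)}dx$, where $\Lambda$ is the finite-time Lyapunov exponent and $\beta$ solves a pressure equation. The limit depends on the eigenvalue only through its modulus, and no assumption on multiplicities is needed. The exact growth of the $L^q$ norms and the exact regularity of the noiseless eigenfunctions follow. Finally, the results are shown to apply to the perturbed cat maps at every perturbation strength below $1/2\pi$.

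## 1. Introduction

A strongly chaotic area-preserving map drives every smooth density to the uniform one, but the density still to be mixed at late times is far from uniform. Its shape is given by the subleading eigenfunctions of the Perron-Frobenius operator or, in the presence of noise, of the Fokker-Planck operator. In chaotic advection these patterns are known as *strange eigenmodes* [1].

Yoshida, Yoshino, Shudo and Lippolis [2] computed the second eigenfunction for the perturbed cat map

$$f_{\epsilon,\nu}(\mathsf x,\mathsf y)=\Big(\mathsf x+\mathsf y-\tfrac{\epsilon}{\nu}\sin 2\pi\nu\mathsf y,\ \ \mathsf x+2\mathsf y-\tfrac{\epsilon}{\nu}\sin 2\pi\nu\mathsf y\Big)\mod 1 .$$

They found that its magnitude closely resembles the spatial distribution of the finite-time Lyapunov exponent $\Lambda$, and is large where $\Lambda$ is small. They explained this by a heuristic argument, developed further in [3, 4], which makes the magnitude proportional to $e^{-t\Lambda}$ at a time $t$ of the order of the decay time. The argument assumes a real, isolated second eigenvalue, and complex eigenfunctions were observed to have a different pattern. The zero-noise limit was left open.

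Related physical arguments are older. Ott and Antonsen [5] connected finite-time exponents with singular measures formed by scalar gradients. For random flows, the spectral slope of a strange eigenmode was obtained by matching its decay rate with the stretching statistics [6]. Gaspard, Claus, Gilbert and Dorfman [7] derived a pressure equation for the dimension of hydrodynamic modes. Equation (4) below is of the same type as those in [6, 7].

On the rigorous side, the subleading eigenvalues (Ruelle-Pollicott resonances) and the eigenfunctions, regarded as distributions, are stable under noise [8–11]. Nontrivial resonances exist generically near linear maps [12] and in explicit families [13]. For Anosov flows, resonant states have full support [14], and their regularity propagates along unstable manifolds [15]. These results do not describe the *magnitude* of an eigenfunction. The magnitude is a nonlinear quantity governed by the smallest scale present, so convergence in the sense of distributions does not determine it. To our knowledge, its limit has not been identified before.

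In this paper we identify that limit for all smooth area-preserving Anosov maps of the torus and all nonzero subleading resonances, whether real or complex, simple or degenerate. The observation of [2] becomes an exact identity between two limiting measures. The correct weight is $e^{-\beta t\Lambda}$, with an exponent $\beta$ fixed by the eigenvalue.

The paper is organized as follows. In §2 we introduce the operators and state the main theorem. In §3 we compare the Fokker-Planck and Perron-Frobenius operators. In §4 we obtain the profile of the eigenfunctions across the unstable manifolds. In §5 we combine this profile with a renewal theorem to prove the main theorem, and apply it to the perturbed cat map. Conclusions are drawn in §6.

## 2. The Perron-Frobenius operator

Throughout, $f$ is a $C^\infty$ area-preserving Anosov diffeomorphism of $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, with stable and unstable directions $E^s$ and $E^u$, and $T=f^{-1}$. Such a map is mixing and topologically conjugate to a hyperbolic automorphism. Every stable manifold is dense, and $E^s,E^u$ are orientable and Hölder continuous [16].

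The Perron-Frobenius operator and the Fokker-Planck operator with noise amplitude $h$ are

$$\mathcal L\rho=\rho\circ T,\qquad \mathcal L_h=G_h\mathcal L,\qquad G_h=e^{h^2\nabla^2/2}. \tag{1}$$

The diffusivity of [2] is $\Delta=2\pi^2h^2$.

We use the functional spaces of Faure, Roy and Sjöstrand [11, Lemma 2 and Theorem 1]. For every large $M$ there is a Hilbert space $\mathcal H=A^{-1}L^2$ with the following properties.

- $A$ is an invertible pseudodifferential operator of variable order between $-M$ and $M$. Its order equals $M$ in a conic neighbourhood of the covectors that annihilate $E^s$.
- $H^M\subset\mathcal H\subset H^{-M}$, and smooth functions are dense in $\mathcal H$.
- On $\mathcal H$, the operator $\mathcal L$ is the sum of a compact operator and an operator of norm at most $e^{-cM}$, with $c>0$ independent of $M$.

The eigenvalues outside the disc of radius $e^{-cM}$ are the *resonances*. They and their eigenspaces do not depend on $M$. The resonance $1$ is simple, and the others lie inside the unit circle.

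We fix a resonance $\sigma$ with $0<|\sigma|<1$, take $M$ large, and write $\|\cdot\|$ for the norm of $\mathcal H$. Let $V_\sigma=\ker(\mathcal L-\sigma)$, which is finite dimensional, and let $S_\sigma=\{\psi\in V_\sigma:\|G_1\psi\|_{L^2}=1\}$. We study any family of eigenfunctions with

$$\mathcal L_h\psi_h=\sigma_h\psi_h,\qquad \sigma_h\to\sigma\quad(h\to0),\qquad \|G_1\psi_h\|_{L^2}=1. \tag{2}$$

The parameter $h$ may be restricted to a sequence. Constants $C$ are independent of $h$ and of the point $x$, and $\asymp$ denotes equality up to such constant factors.

The finite-time Lyapunov exponent is assigned to the final point of the orbit, as in [2]. We define it together with its generating function and a width factor $\omega$:

$$
\begin{gathered}
\Lambda(x,t)=\frac1t\log\|Df^t(f^{-t}x)\|,\qquad
P(\beta)=\lim_{t\to\infty}\frac1t\log\int e^{-\beta t\Lambda(x,t)}dx,\\
\omega(x)^2=\sum_{k\ge0}\big\|DT^k(x)|_{E^u}\big\|^2 .
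\end{gathered}\tag{3}
$$

Here $h\,\omega(x)$ is the width across the unstable manifold produced by the noise accumulated along the past orbit, as in [17].

**Theorem 1.** *For each $q>0$ there is a unique $\beta=\beta(q)>0$ such that*

$$P(\beta)=q\log|\sigma| . \tag{4}$$

*With this $\beta$, the following hold, all limits of measures being weak limits.*

*(i) The limit*

$$\mu_\beta=\lim_{t\to\infty}\frac{e^{-\beta t\Lambda(x,t)}\,dx}{\int e^{-\beta t\Lambda(y,t)}dy}$$

*exists. It has full support and is singular with respect to area. Different values of $\beta$ give mutually singular measures.*

*(ii) Every family (2) satisfies*

$$\lim_{h\to0}\frac{|\psi_h|^q\,dx}{\int|\psi_h|^q\,dy}=\frac{\omega^{-\beta}\,\mu_\beta}{\int\omega^{-\beta}\,d\mu_\beta},\qquad \int|\psi_h|^q\,dx\asymp h^{-\beta}. \tag{5}$$

*If $\dim V_\sigma=1$, then $h^\beta\int|\psi_h|^q dx$ converges to a positive constant.*

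*(iii) For every nonzero $\psi\in V_\sigma$, the measures $h^\beta|G_h\psi|^q\,dx$ converge to a positive multiple of $\mu_\beta$.*

Part (ii) concerns the noisy eigenfunctions, and part (iii) concerns the noiseless ones observed at resolution $h$. The Fourier matrix used in [2] represents $\mathcal LG_h$ instead of $G_h\mathcal L$. For that operator, (ii) holds with the term $k=0$ omitted from $\omega^2$ (see §5.2).

## 3. Approximation of the Perron-Frobenius operator by the Fokker-Planck operator

### 3.1. Convergence of eigenvalues and eigenfunctions

The next statement is a form of the known stochastic stability [8–10]. We include a proof for Gaussian noise and the space $\mathcal H$.

**Proposition 2.** *Away from $0$, the eigenvalues of $\mathcal L_h$ converge to the resonances, with multiplicity. For a family (2), there are $\eta>0$ and $\phi_h\in S_\sigma$ such that*

$$|\sigma_h-\sigma|+\|\psi_h-\phi_h\|\le Ch^\eta .$$

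*Proof.* Put $B=(1-\nabla^2)^{1/2}$. For $0\le\alpha\le1$, the Fourier multipliers $h^{-\alpha}(G_h-1)$ are uniformly bounded in the symbol class $S^\alpha_{1,0}$. The case $\alpha=1$ gives

$$\|(G_h-1)\rho\|\le Ch\|B\rho\|.$$

The case $\alpha=1/2$ gives $AG_hA^{-1}=G_h+[A,G_h-1]A^{-1}=G_h+O(h^{1/2})$ on $L^2$, because the commutator gains almost one order. Hence $\|G_h\|\le2$ on $\mathcal H$ for small $h$, and $G_h\to1$ strongly.

Write $\mathcal L=\mathcal R_0+\mathcal K_0$ with $\mathcal R_0$ small and $\mathcal K_0$ compact. For $|z|>2\|\mathcal R_0\|$,

$$z-\mathcal L_h=(z-G_h\mathcal R_0)\big[1-(z-G_h\mathcal R_0)^{-1}G_h\mathcal K_0\big].$$

The first factor is invertible. The second converges in norm, locally uniformly in $z$, since $\mathcal K_0$ is compact. Rouché's theorem for holomorphic Fredholm families gives the first assertion.

By Egorov's theorem, $B\mathcal LB^{-1}=Q\mathcal L$, where $Q$ has order zero and principal symbol bounded by $\sup\|Df\|$. For large $M$ we therefore have $B\mathcal LB^{-1}=\mathcal R+\mathcal K$, with $\mathcal K$ compact and $\|\mathcal R\|\le|\sigma|/4$. Since $B^{-1}$ is injective, compactness gives

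$$\|\mathcal K\rho\|\le\delta\|\rho\|+C_\delta\|B^{-1}\rho\|\qquad\text{for every }\delta>0.$$

The identity $\sigma_hB\psi_h=G_h(\mathcal R+\mathcal K)B\psi_h$ now yields $\|B\psi_h\|\le C\|\psi_h\|$. Consequently

$$\|(\mathcal L-\sigma_h)\psi_h\|=\|(1-G_h)\mathcal L\psi_h\|\le Ch\|\psi_h\| .$$

If the resolvent of $\mathcal L$ has a pole of order $j$ at $\sigma$, this implies $|\sigma_h-\sigma|\le Ch^{1/j}$. As $\mathcal L-\sigma$ has closed range, the distance from $\psi_h$ to $V_\sigma$ is at most $Ch^{1/j}\|\psi_h\|$. Finally, $\|G_1\cdot\|_{L^2}$ is continuous on $\mathcal H$ and is a norm on $V_\sigma$, so $\|\psi_h\|\asymp1$. Normalizing the nearest element of $V_\sigma$ gives $\phi_h$. ∎

### 3.2. Integration along nearly stable curves

**Lemma 3.** *There are $\delta>0$ and an integer $N$ with the following property. Let $K\ge1$, and let $\gamma$ be a smooth curve defined on an interval $I$ of length at most $K$. Suppose that $\gamma'$ makes an angle at most $\delta$ with $E^s$, that $|\gamma'|\ge1/K$, and that $|\gamma^{(j)}|\le K$ for $1\le j\le N$. Then, for smooth $\rho$, $\varphi\in C_c^\infty(I)$ and $|\alpha|\le1$,*

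$$\Big|\int(\partial^\alpha\rho)(\gamma(s))\,\varphi(s)\,ds\Big|\le CK^C\|\varphi\|_{C^N}\|\rho\| .$$

*Proof.* By a partition of unity it suffices to treat $\chi\rho$, where $\chi$ has small support. Let $\tilde\chi$ be a slightly wider cutoff equal to $1$ on that support. Choose a conic Fourier multiplier $b(D)$ with two properties over $\operatorname{supp}\tilde\chi$: it equals $1$ near the covectors annihilating $E^s$, and it is supported where $A$ has order $M$.

By ellipticity, $b(D)\chi\rho$ is bounded by $C\|\rho\|$ in $H^M\subset C^1$, so its contribution obeys the estimate. The remainder is

$$\tilde\chi\,(1-b(D))\chi\rho=\tilde\chi\sum_k c_ke^{2\pi ik\cdot x},\qquad |c_k|\le C(1+|k|)^M\|\rho\|.$$

For small $\delta$, the frequencies in this sum satisfy $|k\cdot\gamma'|\ge|k|/(CK)$ wherever $\tilde\chi(\gamma)\ne0$. Integrating by parts $M+4$ times makes the series summable and proves the bound with $N=M+5$. ∎

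Suppose that all the curves $(1-\theta)\gamma_0+\theta\gamma_1$, $0\le\theta\le1$, satisfy these hypotheses. Differentiation in $\theta$ then gives

$$\Big|\int\big[\rho(\gamma_1)-\rho(\gamma_0)\big]\varphi\,ds\Big|\le CK^C\|\gamma_1-\gamma_0\|_{C^N}\|\varphi\|_{C^N}\|\rho\| . \tag{6}$$

## 4. Profile of the eigenfunctions across the unstable manifolds

### 4.1. Coordinates adapted to the noise

Let $\mathbf n(x)$ be the unit normal to $E^u(x)$, and put $J(x)=\|DT(x)|_{E^u}\|$. Define

$$\ell_x(w)=\frac{\mathbf n(x)\cdot w}{\omega(x)},\qquad a(x)=\frac{\omega(x)}{J(x)\,\omega(Tx)},$$

and let $e(x)\in E^s(x)$ satisfy $\ell_x(e(x))=1$. From $\omega(x)^2=1+J(x)^2\omega(Tx)^2$ we get $a^{-2}=1-\omega^{-2}$. In particular $\min a>1$.

Area preservation gives $\ell_{Tx}\circ DT(x)=\pm a(x)\ell_x$ and $DT(x)e(x)=\pm a(x)e(Tx)$. We write all formulas for the sign $+$. The other sign only reflects the stable coordinate at each step, which has no effect on the arguments because Gaussians are even.

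Put $x_k=T^kx$ and $a_k=a_k(x)=\prod_{i<k}a(x_i)$. Then

$$DT^k(x)w=a_k\,\ell_x(w)\,e(x_k)+O(|w|/a_k), \tag{7}$$

$$\sum_{k<m}\frac{|\ell_{x_k}|^2}{a_k^2}=\sum_{k<m}\big(a_k^{-2}-a_{k+1}^{-2}\big)=1-a_m^{-2}. \tag{8}$$

A $2\times2$ matrix of determinant $\pm1$ has the same norm as its inverse. Hence (7) gives, uniformly in $x$,

$$e^{t\Lambda(x,t)}=a_t(x)\,\frac{|e(x_t)|}{\omega(x)}\,(1+o(1))\qquad(t\to\infty). \tag{9}$$

We parametrize the stable manifold of $x$ by the standard linearizing coordinate $\Phi_x:\mathbb R\to W^s(x)$ [18]. It satisfies $\Phi_x(0)=x$ and $\Phi_x'(0)=e(x)$. The derivative of its inverse with respect to arc length, at a point $z$, is

$$|e(x)|^{-1}\lim_{k\to\infty}\frac{\|Df^k(z)|_{E^s}\|}{\|Df^k(x)|_{E^s}\|}.$$

The maps $\Phi_x$ are smooth and depend continuously on $x$ in $C^\infty_{\rm loc}$. They obey

$$T\Phi_x(s)=\Phi_{Tx}(a(x)s), \tag{10}$$

and two such coordinates on the same manifold differ by an affine map. The limit above is also Sinai's formula for conditional densities. Thus the conditional measures of area on local stable manifolds are proportional to $ds$.

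Using (10) $O(\log(2+|s|))$ times, we see that Lemma 3 applies to $\Phi_x$ near $s$, with $K$ polynomial in $|s|$. Therefore $\rho_x=\rho\circ\Phi_x$ extends to all $\rho\in\mathcal H$ as a tempered distribution on $\mathbb R$. It is bounded by $C\|\rho\|$ uniformly in $x$, and by density it depends continuously on $x$.

Let $g_r$ be the centred Gaussian density of variance $r^2$, and put

$$F_\rho(x,r,s)=(g_r*\rho_x)(s).$$

This function is continuous in all its arguments and analytic in $s$. For bounded $r$ and $s$ it satisfies

$$|F_\rho|+|\partial_rF_\rho|\le Cr^{-C}\|\rho\|. \tag{11}$$

For $\psi\in V_\sigma$, the equation $\psi\circ T=\sigma\psi$ and (10) give the scaling law

$$F_\psi(x,r,s)=\sigma^{-k}F_\psi(x_k,a_kr,a_ks). \tag{12}$$

The next lemma is close to the support theorem of [14].

**Lemma 4.** *If $0\ne\psi\in V_\sigma$, then for every $x$ and $r>0$ the function $F_\psi(x,r,\cdot)$ is not identically zero on any interval.*

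*Proof.* Otherwise $g_r*\psi_x=0$ by analyticity. The Fourier transform of $g_r$ has no zeros, so $\psi_x=0$. Then $\psi_z=0$ for all $z\in W^s(x)$, and by density and continuity for all $z\in\mathbb T^2$.

Let $\varphi$ be smooth and supported in a small box foliated by stable manifolds. For smooth $\rho$, disintegration of area gives

$$\int\rho\,\varphi\,dx=\int\langle\rho_z,\varphi_z\rangle\,d\varpi(z).$$

Here $\varpi$ is a finite measure on a transversal, and $\varphi_z$ is $\varphi\circ\Phi_z$ restricted to the box. Both sides are continuous in $\rho\in\mathcal H$. Taking $\rho=\psi$ gives $\psi=0$, a contradiction. ∎

### 4.2. Propagation from the noise scale

Put $\tau=\log(1/h)$. The following estimate shows that, in the coordinate $\Phi$, the backward noisy orbit acts as a single Gaussian on one stable manifold. The error is measured in the norm of $\mathcal H$, which is what allows us to apply it to eigenfunctions.

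**Proposition 5.** *Let $m$ be the first integer for which $r:=ha_m(x)\ge\tau^{-4}$. Uniformly in $x$, in $|w|\le1$ and in $\rho\in\mathcal H$,*

$$\mathcal L_h^m\rho(x+hw)=F_\rho\big(x_m,r,r\ell_x(w)\big)+O(h^{1/4}\|\rho\|),$$

$$G_h\mathcal L^m\rho(x+hw)=F_\rho\big(x_m,r/\omega(x),r\ell_x(w)\big)+O(h^{1/4}\|\rho\|).$$

*Proof.* By density we may take $\rho$ smooth. Note that $m\le C\tau$ and $r\asymp\tau^{-4}$. Let $\zeta_0,\dots,\zeta_{m-1}$ be independent standard Gaussian vectors, and set

$$X_0=x+hw,\qquad X_{k+1}=T(X_k+h\zeta_k).$$

Then $\mathcal L_h^m\rho(x+hw)=\mathbb E\,\rho(X_m)$. We compare $X_k$ with the exact orbit

$$Y_k=\Phi_{x_k}(ha_kZ_m),\qquad Z_k=\ell_x(w)+\sum_{i<k}\frac{\ell_{x_i}(\zeta_i)}{a_i},$$

for which $Y_{k+1}=TY_k$ by (10). Differences of nearby points are taken in the covering plane.

We need a bound on perturbed products. Suppose that matrices $D_k$ satisfy $\sum_{k<m}\|D_k-DT(x_k)\|\le\varepsilon\le1$. Expanding the products and using (7), we obtain

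$$\|D_{k-1}\cdots D_i\|\le C\frac{a_k}{a_i},\qquad \|D_{m-1}\cdots D_0-DT^m(x)\|\le C\varepsilon a_m . \tag{13}$$

*Step 1: positions.* Assume that $|\zeta_k|\le2\tau$ for all $k$. With $d_k=X_k-x_k$, Taylor's formula gives

$$d_k=DT^k(x)hw+\sum_{i<k}DT^{k-i}(x_i)h\zeta_i+\sum_{i<k}DT^{k-i-1}(x_{i+1})\,O\big(|d_i+h\zeta_i|^2\big).$$

The $a_i$ grow geometrically, and $\tau ha_k\le C\tau^{-3}$. Induction on $k$ therefore gives $|d_k|\le C\tau ha_k$. Inserting this bound and (7), we find

$$d_k=ha_kZ_k\,e(x_k)+O\big(\tau h+(\tau ha_k)^2\big).$$

Let $l\le m$ be the first index with $a_l\ge h^{-1/2}$. Since $Z_m-Z_l=O(\tau/a_l)$, we have $|X_l-Y_l|\le C\tau^2h$. For $k\ge l$,

$$X_{k+1}-Y_{k+1}=D_k(X_k-Y_k+h\zeta_k),$$

where $D_k$ is an average of $DT$ along a segment and $D_k=DT(x_k)+O(\tau ha_k)$. By (13), for small $h$,

$$|X_m-Y_m|\le C\tau^2h\,a_m/a_l\le C\tau^2r\,h^{1/2}\le h^{1/2}. \tag{14}$$

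*Step 2: derivatives.* Write $\zeta_0=s\hat e+s'\hat e^\perp$, with $\hat e=e(x)/|e(x)|$. Fix $s'$ and $\zeta_1,\dots,\zeta_{m-1}$, all of size at most $\tau$. Consider the curves $\gamma_1(s)=X_m$ and $\gamma_0(s)=Y_m$ for $|s|\le\tau$.

Both curves lie within $C\tau r$ of $x_m$. By (13) and the definition of $Y_m$, both have derivative

$$\frac{r}{|e(x)|}\,e(x_m)+O(\tau r^2).$$

For $j\ge2$, the chain rule and induction on $j$ give

$$\partial_s^jX_{k+1}=DT(X_k+h\zeta_k)\,\partial_s^jX_k+O\big((ha_k)^2\big),$$

because each remaining term contains at least two derivatives of lower order. By (13), $|\partial^j_sX_k|\le C_jha_k$.

Thus all derivatives of $\gamma_0$ and $\gamma_1$ are bounded. Interpolating between (14) and the $C^{3N}$ bound gives $\|\gamma_1-\gamma_0\|_{C^N}\le Ch^{1/3}$. Moreover, all convex combinations of the two curves satisfy the hypotheses of Lemma 3 with $K=C\tau^4$.

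*Step 3: averaging.* Let $\chi_0\in C_c^\infty(-1,1)$ equal $1$ on $[-\frac12,\frac12]$, and put

$$\chi=\chi_0(s/\tau)\,\chi_0(s'/\tau)\prod_{k\ge1}\mathbf 1_{\{|\zeta_k|\le\tau\}}.$$

Integrating first in $s$ and applying (6), we get

$$\mathbb E\big[\chi\,(\rho(X_m)-\rho(Y_m))\big]=O(\tau^Ch^{1/3}\|\rho\|).$$

It remains to bound the two terms containing $1-\chi$. For fixed $\zeta_1,\dots,\zeta_{m-1}$ we have $\rho(X_m)=\tilde\rho(X_0+h\zeta_0)$, where $\tilde\rho$ is obtained from $\rho$ by translations and $m$ applications of $\mathcal L$. Hence

$$\|\tilde\rho\|_{H^{-M}}\le C^m\|\rho\|\le h^{-C}\|\rho\|.$$

This distribution is paired with the density of $h\zeta_0$ multiplied by $1-\chi$. If $|\zeta_k|\le\tau$ for all $k\ge1$, the $H^M$ norm of that function is $O(h^{-C}e^{-\tau^2/10})$. Otherwise it is $O(h^{-C})$, and this case has probability at most $me^{-\tau^2/2}$.

For $\rho(Y_m)$, integration in $s$ pairs the tempered distribution $\rho_{x_m}$ with a test function. The required seminorms of the test function are polynomial in $\tau$ and in the remaining noise variables. They carry an extra factor $e^{-\tau^2/10}$ unless one of those variables exceeds $\tau/2$. So both terms are $O(h^j\|\rho\|)$ for every $j$.

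By (8), $Z_m$ is Gaussian with mean $\ell_x(w)$ and variance $1-a_m^{-2}$. Therefore

$$\mathbb E\,\rho(Y_m)=F_\rho\big(x_m,\ r\sqrt{1-a_m^{-2}},\ r\ell_x(w)\big).$$

Since $a_m^{-1}\le h\tau^4$, (11) allows us to drop the square root. This proves the first formula.

For the second, repeat the argument with $\zeta_k=0$ for $k\ge1$. The variance of $Z_m$ is then $|\ell_x|^2=\omega(x)^{-2}$. ∎

### 4.3. Pointwise asymptotics

Let $n(x,h)$ be the first integer $n$ with $ha_n(x)\ge1$. It is the time that the backward dynamics needs to stretch the noise scale to the size of the torus.

**Theorem 6.** *There is $\eta>0$ such that, uniformly in $x$ and $|w|\le1$, every family (2) and every $\psi\in S_\sigma$ satisfy*

$$\psi_h(x+hw)=F_{\phi_h}\big(x,h,h\ell_x(w)\big)+O\big(h^\eta|\sigma|^{-n(x,h)}\big), \tag{15}$$

$$G_h\psi(x+hw)=F_\psi\big(x,h/\omega(x),h\ell_x(w)\big)+O\big(h^\eta|\sigma|^{-n(x,h)}\big). \tag{16}$$

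*The maximum modulus over $|w|\le1$ of each main term is $\asymp|\sigma|^{-n(x,h)}$.*

*Proof.* Take $m$ and $r$ as in Proposition 5. We have $\psi_h=\sigma_h^{-m}\mathcal L_h^m\psi_h$, and Proposition 2 gives $(\sigma/\sigma_h)^m=1+O(\tau h^\eta)$. By Propositions 2 and 5 and (11), after decreasing $\eta$,

$$\psi_h(x+hw)=\sigma^{-m}\big[F_{\phi_h}(x_m,r,r\ell_x(w))+O(h^\eta)\big].$$

Now (12) and $m\le n(x,h)$ give (15). The same argument applied to $G_h\psi=\sigma^{-m}G_h\mathcal L^m\psi$ gives (16).

For the last assertion, apply (12) with $k=n(x,h)$. The rescaled width then lies in a fixed compact subset of $(0,\infty)$. As $w$ varies, the rescaled third argument stays bounded and covers a fixed interval around $0$. Lemma 4, continuity, and compactness of $S_\sigma\times\mathbb T^2$ give both bounds. ∎

By (9), $n\Lambda(x,n)=\log(1/h)+O(1)$ for $n=n(x,h)$. Hence, at every point $x$,

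$$\max_{|y-x|\le h}|\psi_h(y)|\asymp h^{-\log(1/|\sigma|)/\Lambda(x,\,n(x,h))}. \tag{17}$$

## 5. Finite-time Lyapunov exponent and the subleading eigenfunctions

### 5.1. Distribution of the finite-time Lyapunov exponent

Put $u=\log a$ and $u_n=\log a_n$. We first show that the existence of $\sigma$ excludes any lattice structure in the stretching rates.

**Lemma 7.** *There is no $c>0$ such that the sums of $u$ over all periodic orbits lie in $c\mathbb Z$.*

*Proof.* Suppose that there is such a $c$. The function $u$ differs from the Hölder function $-\log J$ by a continuous coboundary. Livšic's theorem for circle-valued cocycles therefore gives

$$e^{2\pi iu/c}=W\circ T/W$$

for a continuous circle-valued function $W$. The left side is null-homotopic, so the class of $W$ in $H^1(\mathbb T^2,\mathbb Z)$ is fixed by $T$. Since $T$ acts hyperbolically on this group, the class vanishes, and $W=e^{2\pi iW_0}$ with $W_0$ real and continuous.

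The function $u/c-W_0\circ T+W_0$ is continuous and integer-valued, hence constant. So $u$ is cohomologous to a constant. The topological pressure of $-u$ is zero, so this constant is the topological entropy. Every periodic orbit of $f$ thus has the same Lyapunov exponents as the linear model.

By the theorem of de la Llave, Marco and Moriyón [19], equality of these exponents makes the conjugacy with the linear model $C^\infty$. Correlations of smooth functions then decay faster than any exponential. The spectral projector of $\mathcal L$ at $\sigma$ therefore vanishes on smooth functions, and so on $\mathcal H$. This is a contradiction. ∎

We now recall the thermodynamic formalism that we need [20, 21]. There is a mixing subshift of finite type $(\Sigma,S)$ with a Hölder, boundedly finite-to-one surjection $\pi:\Sigma\to\mathbb T^2$ such that $\pi S=T\pi$. Area is the image of the equilibrium state $\mathbb P$ of $-u\circ\pi$. By Sinai's lemma,

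$$u\circ\pi=v+b\circ S-b,$$

where $b$ is continuous, and $v$ is Hölder and depends only on the coordinates of index $\ge0$. Write $v_n=\sum_{k<n}v\circ S^k$.

On the one-sided shift, let $L_0$ be the adjoint of composition with $S$ with respect to $\mathbb P$, and put $L_z\rho=L_0(e^{-zv}\rho)$. On Hölder functions these operators have the following properties [21, Chapters 2 and 4].

- For real $\beta$, $L_\beta$ has a simple isolated positive leading eigenvalue, and the rest of its spectrum lies in a smaller disc. Its eigenfunction $k_\beta$ is positive and its eigenmeasure $\nu_\beta$ has full support. We normalize them by $\nu_\beta(1)=\nu_\beta(k_\beta)=1$.
- By (9), this eigenvalue is $e^{P(\beta)}$. The function $P$ is analytic, and $P'(\beta)=-\int v\,k_\beta\,d\nu_\beta$. The measure $k_\beta\nu_\beta$ is invariant and ergodic. Moreover, $P$ is strictly convex unless $v$ is cohomologous to a constant.
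- The spectral radius of $L_{\beta+i\xi}$ is at most $e^{P(\beta)}$. The number $e^{P(\beta)}$ belongs to its spectrum only if $\xi v_n\in2\pi\mathbb Z$ at every point of period $n$.

Every periodic orbit of $T$ is covered by a periodic orbit of $S$ a bounded number of times. Lemma 7 therefore excludes the last possibility for $\xi\ne0$, and it shows that $P$ is strictly convex. Since $P(0)=0$ and $P'\le-\min u<0$, equation (4) has a unique solution, which is positive.

The next statement is a weighted, two-sided version of Lalley's renewal theorem [22].

**Proposition 8.** *Let $\beta>0$ and $p=-P(\beta)$. There are finite positive measures $\mu,\mu'$ on $\mathbb T^2$, both of full support, such that for every continuous compactly supported $\Psi$,*

$$\lim_{n\to\infty}e^{pn}\int\Psi(x,T^nx)\,e^{-\beta u_n(x)}dx=\iint\Psi\,d\mu\,d\mu', \tag{18}$$

$$\lim_{\tau\to\infty}e^{-\beta\tau}\sum_{n\ge0}e^{pn}\int\Psi\big(x,T^nx,u_n(x)-\tau\big)\,dx=\frac1{|P'(\beta)|}\iiint\Psi(x,y,s)\,e^{\beta s}\,d\mu(x)\,d\mu'(y)\,ds. \tag{19}$$

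*Moreover, $u_n/n\to|P'(\beta)|$ at $\mu$-almost every point.*

*Proof.* Let $U,U'\subset\Sigma$ be cylinder sets depending on the coordinates $-j,\dots,j$. Then $\mathbf 1_U\circ S^j$ and $\mathbf 1_{U'}\circ S^j$ are functions on the one-sided shift. Put $\rho_U=L_0^j(\mathbf 1_U\circ S^j)$. For $n\ge j$, invariance of $\mathbb P$ and duality give

$$I_n(z):=\int_{U\cap S^{-n}U'}e^{-zv_n}\,d\mathbb P=\int L_z^j\big[(\mathbf 1_{U'}\circ S^j)\,L_z^{n-j}\rho_U\big]\,d\mathbb P .$$

Define

$$\hat\mu(U)=\nu_\beta(\rho_U),\qquad \hat\mu'(U')=e^{pj}\int L_\beta^j\big[(\mathbf 1_{U'}\circ S^j)\,k_\beta\big]\,d\mathbb P .$$

These expressions do not change when $j$ is increased. They are additive, and positive on nonempty cylinders, so they define measures of full support on $\Sigma$. The spectral gap of $L_\beta$ gives

$$e^{pn}I_n(\beta)\to\hat\mu(U)\,\hat\mu'(U'). \tag{20}$$

Next consider the nondecreasing function

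$$\mathcal N(\tau)=\sum_{n\ge j}e^{pn}\,\mathbb P\big(U\cap S^{-n}U'\cap\{v_n\le\tau\}\big).$$

For $\operatorname{Re}z>\beta$, its Laplace-Stieltjes transform is

$$\sum_{n\ge j}e^{pn}I_n(z)=e^{pj}\int L_z^j\big[(\mathbf 1_{U'}\circ S^j)\,(1-e^pL_z)^{-1}\rho_U\big]\,d\mathbb P .$$

By the properties listed above, this is analytic near the line $\operatorname{Re}z=\beta$, apart from a simple pole at $z=\beta$. The residue is $\hat\mu(U)\hat\mu'(U')/|P'(\beta)|$. The Wiener-Ikehara theorem [23] gives

$$\mathcal N(\tau)\sim\frac{\hat\mu(U)\,\hat\mu'(U')}{\beta\,|P'(\beta)|}\,e^{\beta\tau}.$$

Taking differences, we obtain (19) on $\Sigma$, with $v_n,\hat\mu,\hat\mu'$ in place of $u_n,\mu,\mu'$, when $\Psi$ is the indicator of a product of two cylinders and an interval. The terms $n<j$ do not contribute for large $\tau$. All the measures involved are positive, so this formula and (20) extend to continuous compactly supported functions.

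Substituting $u_n\circ\pi=v_n+b\circ S^n-b$ now gives (18) and (19), with

$$\mu=\pi_*(e^{\beta b}\hat\mu),\qquad \mu'=\pi_*(e^{-\beta b}\hat\mu').$$

Finally, the marginal of $\hat\mu$ on the one-sided shift is $\nu_\beta$, which is equivalent to $k_\beta\nu_\beta$. The last assertion follows from Birkhoff's theorem. ∎

### 5.2. Limiting distribution of the eigenfunctions

*Proof of Theorem 1.* Let $\beta$ solve (4), so that $e^p=|\sigma|^{-q}$.

For (i), apply (18) with $\Psi(x,y)=\varphi(x)\,\omega(x)^\beta|e(y)|^{-\beta}$, where $\varphi$ is continuous. By (9), the limit $\mu_\beta$ exists and

$$\mu_\beta\propto\omega^\beta\mu . \tag{21}$$

The exponent $\Lambda(x,t)$ tends to $|P'(\beta)|$ almost everywhere for $\mu_\beta$, and to $|P'(0)|$ almost everywhere for area. Strict convexity of $P$ gives both singularity statements.

For (ii) and (iii), choose a continuous nondecreasing function $\chi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Set

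$$\theta(y,s)=\chi(s+u(y))-\chi(s).$$

This function is nonnegative, continuous and compactly supported. For $\tau\ge0$ the following sum telescopes:

$$\sum_{n\ge0}\theta\big(T^nx,u_n(x)-\tau\big)=1 .$$

With $h=e^{-\tau}$, only terms with $|n-n(x,h)|\le C$ are nonzero. Hence (19) gives

$$\int|\sigma|^{-qn(x,h)}dx\le Ch^{-\beta}. \tag{22}$$

For $\psi\in S_\sigma$, put $H_\psi(y,s)=\theta(y,s)\,|F_\psi(y,e^s,0)|^q$. The scaling law (12) gives the exact identity

$$|F_\psi(x,e^{-\tau},0)|^q=\sum_{n\ge0}e^{pn}H_\psi\big(T^nx,u_n(x)-\tau\big). \tag{23}$$

Applying (19) with $\Psi=\varphi(x)H_\psi(y,s)$, we obtain

$$h^\beta|F_\psi(x,h,0)|^q\,dx\to c(\psi)\,\mu,\qquad c(\psi)=\frac1{|P'(\beta)|}\iint H_\psi(y,s)\,e^{\beta s}\,d\mu'(y)\,ds. \tag{24}$$

The functions $H_\psi$ have a common compact support and depend continuously on $\psi$ in the supremum norm. So the convergence is uniform on the compact set $S_\sigma$, and $c$ is continuous.

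We claim that $c(\psi)>0$. Otherwise $H_\psi\equiv0$, since $\mu'$ has full support. By (23), $F_\psi(z,r,0)=0$ for all $z$ and all $r\le1$. Take $z=\Phi_x(s)$ with $|s|\le1$. The coordinates $\Phi_z$ and $\Phi_x$ differ by an affine map whose slope is bounded above and below. It follows that $F_\psi(x,r,s)=0$ for $|s|\le1$ and small $r$, contrary to Lemma 4.

By Theorem 6 with $w=0$,

$$\big||\psi_h(x)|^q-|F_{\phi_h}(x,h,0)|^q\big|\le Ch^{\eta\min(q,1)}|\sigma|^{-qn(x,h)}.$$

By (22), the integral of the right side is $o(h^{-\beta})$. Together with (24), this shows that

$$h^\beta|\psi_h|^q\,dx-c(\phi_h)\,\mu\to0 .$$

Since $c$ is bounded above and below on $S_\sigma$, (21) gives (5). If $\dim V_\sigma=1$, then $c$ is constant on $S_\sigma$. This proves (ii).

For (iii), we may assume $\psi\in S_\sigma$. Use (16) in place of (15), and replace $\tau$ by $\tau+\log\omega(x)$ in (23). We then apply (19) to $\Psi=\varphi(x)H_\psi(y,s-\log\omega(x))$. The limit is $c(\psi)\,\omega^\beta\mu$, which by (21) is a positive multiple of $\mu_\beta$. ∎

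The eigenfunctions of $\mathcal LG_h$ with nonzero eigenvalue are the functions $\psi_h\circ T$, so their limiting measure is proportional to $f_*\mu$. By (18),

$$f_*\mu\propto a^\beta\mu\propto(\omega^2-1)^{-\beta/2}\mu_\beta .$$

This proves the remark following Theorem 1.

**Corollary 9.** *Let $0\ne\psi\in V_\sigma$. For $1\le q<\infty$, $\psi$ belongs to the Besov space $B^{-s}_{q,\infty}$ if and only if $s\ge\beta(q)/q$. It belongs to $H^{-s}$ if and only if $s>\beta(2)/2$, and there is $c>0$ such that*

$$\sum_{|k|\le K}|\hat\psi(k)|^2\sim cK^{\beta(2)}\qquad(K\to\infty).$$

*For a family (2), the inverse participation ratio diverges:*

$$\frac{\int|\psi_h|^4dx}{\big(\int|\psi_h|^2dx\big)^2}\asymp h^{-(\beta(4)-2\beta(2))},\qquad\beta(4)>2\beta(2).$$

*Proof.* For $s>0$, the $B^{-s}_{q,\infty}$ norm is equivalent to $\sup_{h\le1}h^s\|G_h\psi\|_{L^q}$. The squared $H^{-s}$ norm is equivalent to $\int_0^1h^{2s-1}\|G_h\psi\|^2_{L^2}\,dh$. Theorem 1(iii) gives both thresholds.

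Since $\|G_h\psi\|_{L^2}^2=\sum_k|\hat\psi(k)|^2e^{-4\pi^2h^2|k|^2}$, Karamata's Tauberian theorem [23] gives the Fourier asymptotics.

The last formula follows from (5). The inequality holds because $P$ is decreasing and strictly convex, so that $\beta(q)$ is strictly convex with $\beta(0)=0$. ∎

### 5.3. Perturbed cat map

Consider the maps

$$f(\mathsf x,\mathsf y)=\big(\mathsf x+\mathsf y-\kappa(\mathsf y),\ \mathsf x+2\mathsf y-\kappa(\mathsf y)\big),\qquad \kappa(0)=0,\quad\kappa'<1,\quad\kappa'(0)\ne0, \tag{25}$$

with $\kappa$ periodic and real analytic. They include $f_{\epsilon,\nu}$ for every $\nu\ge1$ and $0<\epsilon<1/2\pi$. They also include the doubly perturbed maps of [2] when $|\epsilon|+|\bar\epsilon|<1/2\pi$ and $\epsilon+\bar\epsilon\ne0$.

**Corollary 10.** *Every map (25) is Anosov, and the largest modulus $\varrho$ of its resonances other than $1$ satisfies $0<\varrho<1$. For any choice of second eigenfunctions of $\mathcal L_h$, normalized as in (2), formula (5) holds with $P(\beta)=q\log\varrho$.*

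*Proof.* The Jacobian matrix

$$Df=\begin{pmatrix}1&1-\kappa'\\1&2-\kappa'\end{pmatrix}$$

has determinant $1$ and positive entries. It maps the positive quadrant strictly into itself and uniformly expands the sum of the components there. So $f$ is Anosov. It is conjugate to the cat map, and its only fixed point is the origin.

We now use the trace, as in [12]. For an analytic Anosov map, the function

$$\exp\Big(-\sum_{n\ge1}\frac{z^n}{n}\sum_{f^nx=x}|\det(1-Df^n(x))|^{-1}\Big)$$

is entire of order zero, and its zeros are the inverse resonances counted with multiplicity [24]. By Hadamard's factorization theorem, the sum of all resonances equals

$$|\det(1-Df(0))|^{-1}=\frac1{1-\kappa'(0)}\ne1 .$$

Hence there is a nonzero resonance other than $1$, and $0<\varrho<1$.

By Proposition 2, second eigenvalues of $\mathcal L_h$ accumulate only at resonances of modulus $\varrho$. Theorem 1 applies along every convergent subsequence, and its limit is the same for all of them. ∎

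In [2], $\Lambda$ is defined by the larger eigenvalue of $Df^t$ instead of its norm. For the positive matrices above, the two definitions differ by $O(1/t)$ and give the same function $P$.

## 6. Conclusion and Discussion

We have determined the zero-noise limit of the subleading eigenfunctions for smooth area-preserving Anosov maps of the torus. At the scale of the noise, an eigenfunction is described by (15), and its local height is given by (17). At the scale of the torus, its intensity converges to the finite-time Lyapunov measure $\mu_\beta$, weighted by $\omega^{-\beta}$.

These results confirm the correspondence observed in [2, 3] and refine it in three respects.

1. The exponent of the Lyapunov weight is the solution of (4). Any other positive exponent gives a measure singular to the true limit.
2. The time that sets the local height is $n(x,h)\asymp\log(1/h)$, which grows as the noise decreases.
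3. Neither a real eigenvalue nor a simple one is required. All eigenfunctions whose eigenvalues have the same limiting modulus have the same limiting intensity. The different patterns seen in [2] for real and complex eigenvalues of equal modulus therefore cannot persist in the weak limit, provided that those eigenvalues stay away from zero.

Lemma 7 also bears on the counterexample mentioned in [2], a discontinuous baker-type map with uniform stretching and a nonconstant second eigenfunction. No smooth Anosov example of this kind exists on the torus, since uniform stretching there eliminates all nonzero subleading resonances.

We have not obtained a rate of convergence in Theorem 1, so it does not predict how small the noise must be for the limit to be visible numerically. The proof also relies on the stable manifolds being one-dimensional, and it does not cover Ulam discretizations.
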